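\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lcon}{\Lambda_{\mathrm{con}}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\cpa}[1]{\C\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tJ}{\widetilde{J}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
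\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Realising Type $A$ potentials by abelianisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem that the Jacobi algebra of any Type $A$ potential on the double $A_n$ quiver, with at most one loop at each vertex, is the contraction algebra of a crepant resolution of a $cA_n$ singularity. The singularity is read off from the partial derivatives of a commutative power series attached to the potential, and both algebras are identified with the same quotient of a ring of matrices over $\C\ps{x,y}$. The proof needs no monomial normal form, no moduli spaces and no Diamond Lemma. We also recover the converse, and the characterisation of Type $A$ potentials by commutativity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parindent 0pt
\parskip 5pt

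\section{Introduction}

\subsection{Motivation}
The noncommutative deformations of the exceptional curves in a crepant resolution $\pi\colon \mathcal{X}\to\Spec R$ of a compound Du Val (cDV) singularity are governed by the contraction algebra $\Lcon(\pi)$ of Donovan and Wemyss \cite{DW}. This is the Jacobi algebra of a quiver with potential \cite{V2}, and the Realisation Conjecture of Brown and Wemyss \cite{BW1} predicts which potentials occur. For quivers with one vertex, see also the recent preprints \cite{BW2,B}.

For a chain of $n$ curves of type $A$, the realisation problem was solved by Zhang \cite{Z1}. His solution passes through a normal form for the potential and through the geometry of a universal flop. The purpose of this paper is to show that the two algebras can be compared directly.

\subsection{Main Results}
Fix $n\geq1$ and $I\subseteq\{1,\dots,n\}$. Let $Q_{n,I}$ be the following quiver, in which the loop $l_t$ is present exactly when $t\notin I$, and write $Q_n=Q_{n,\emptyset}$.
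\[
\begin{tikzpicture}[>=stealth,bend angle=15]
\node (1) at (0,0) {$1$};
\node (2) at (2,0) {$2$};
\node (3) at (4,0) {$\cdots$};
\node (4) at (6,0) {$n$};
\draw[->,bend left] (1) to node[above] {$\scriptstyle a_1$} (2);
\draw[->,bend left] (2) to node[below] {$\scriptstyle b_1$} (1);
\draw[->,bend left] (2) to node[above] {$\scriptstyle a_2$} (3);
\draw[->,bend left] (3) to node[below] {$\scriptstyle b_2$} (2);
\draw[->,bend left] (3) to node[above] {$\scriptstyle a_{n-1}$} (4);
\draw[->,bend left] (4) to node[below] {$\scriptstyle b_{n-1}$} (3);
\path[->] (1) edge[loop above] node {$\scriptstyle l_1$} (1);
\path[->] (2) edge[loop above] node {$\scriptstyle l_2$} (2);
\path[->] (4) edge[loop above] node {$\scriptstyle l_n$} (4);
\end{tikzpicture}
\]
Type $A$ potentials on $Q_{n,I}$ are recalled in \ref{def:typeA}. We give a new proof of the main theorem of \cite{Z1}, in its full form \cite[1.1, 5.12]{Z1}. The Jacobi algebra is not assumed to be finite-dimensional.

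\begin{theorem}[\ref{thm:main}]\label{intro:main}
Let $f$ be a Type $A$ potential on $Q_{n,I}$. Then $\Jac(f)\cong\Lcon(\pi)$ for a crepant resolution $\pi$ of a $cA_n$ singularity. When $f$ is reduced, the $t$-th exceptional curve of $\pi$ has normal bundle $\cO(-1)\oplus\cO(-1)$ for $t\in I$, and $\cO(-2)\oplus\cO$ for $t\notin I$.
\end{theorem}

The construction is explicit. We may take $f$ to be reduced. Attach one extra loop at each end of the quiver, couple it linearly to the potential, and then let the cycles commute. This gives a power series $F$ in variables $X_0,\dots,X_n$ and $W_t$ ($t\notin I$), where $X_0,X_n$ stand for the extra loops, the other $X_t$ for $a_tb_t$, and $W_t$ for $l_t$. Let $S$ be the quotient of the power series ring by all partial derivatives of $F$ other than those in $X_0$ and $X_n$. Then $S\cong\C\ps{x,y}$, and the singularity is
\[
R=S\ps{u,v}/(uv-X_0X_1\cdots X_n).
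\]
The extra loops are what make the proof short. With them, the Jacobi relations define a subring $T$ of $\Mat_n(S)$ whose entries are free of rank one over $S$, and this can be checked by a spanning argument using only the leading terms of the relations (see \ref{prop:order}). Killing the two loops then gives $\Jac(f)$ on one side, and $\Lcon(\pi)$ on the other. In particular, $\Jac(f)$ depends only on $F$.

The construction can be run backwards, which recovers \cite[1.3]{Z1}.

\begin{cor}[\ref{cor:same}]\label{intro:same}
Up to isomorphism, the following three classes of algebras coincide: Jacobi algebras of Type $A$ potentials on the quivers $Q_{n,I}$, Jacobi algebras of monomialised potentials on $Q_n$, and contraction algebras of crepant resolutions of $cA_n$ singularities.
\end{cor}

We also recover the intrinsic characterisation \cite[1.2]{Z1} in \ref{cor:intrinsic}. Note that \ref{intro:same} gives monomialisation up to isomorphism of Jacobi algebras. We neither use nor reprove its refinement to right-equivalence \cite[\S4.1]{Z1}, or the classification for $n=3$ in \cite[\S6]{Z1}.

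\subsection{Earlier Work}
The proof of \ref{intro:main} in \cite{Z1} has three stages. The potential is monomialised by an infinite sequence of coordinate changes \cite[\S4]{Z1}. The noncommutative resolution of $uv=x_0\cdots x_n$ is presented using the Diamond Lemma and a count of graded pieces \cite[\S7]{Z1}. This resolution is then sliced $2n-1$ times, using moduli charts to check smoothness and a base change theorem for tilting bundles, and the resulting relations are compared with those of the potential \cite[\S5.1]{Z1}. Here these stages are replaced by \ref{prop:con}, \ref{lem:S} and \ref{prop:order}. Our only geometric input is the list of crepant resolutions of $cA_n$ singularities in \ref{thm:IW}, which involves no potentials and is also an input to \cite{Z1}.

Several ingredients have earlier sources. For monomialised $f$, the equations defining $S$ are Zhang's recursion in \cite[\S5.1]{Z1}, and the commutation \eqref{eq:commute} appears for such $f$ in the proof of \cite[5.10]{Z1}. Evans and Lekili \cite{EL} describe the noncommutative resolutions and derived contraction algebras of $cA_n$ singularities by quivers with coefficients in a two-variable ring. Proposition~\ref{prop:con} is essentially a matrix form of their description in degree zero, and we do not claim it as new; see also \cite{BIKR,IW2,Z2}. Omitting the derivatives in some arrows is the device of frozen Jacobian algebras \cite{BIRS}, and $F$ is an instance of the familiar trace function of a potential on a space of representations. Our contribution is to combine these last two so as to treat an arbitrary Type $A$ potential in one step.

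\subsection*{Conventions}
The ground field is $\C$. Paths and maps are composed from left to right. We write $e_t$ for the trivial path at $t$, and $E_{ij}$ for the matrix units.

\section{Algebraic Preliminaries}

Let $Q=Q_{n,I}$. Give $a_t$ and $b_t$ \emph{weight} one, and give every loop weight two. The complete path algebra $\cpa{Q}$ is the completion of $\C Q$ with respect to weight, or equivalently with respect to path length. Every cycle has even weight, namely twice its degree in the sense of \cite{Z1}.

A \emph{potential} is a possibly infinite linear combination $f$ of cycles of weight at least four, where cycles are taken up to rotation. For an arrow $a$, the cyclic derivative of a cycle $c$ is $\partial_ac=\sum_{c=c'ac''}c''c'$. The \emph{Jacobi algebra} is $\Jac(f)=\cpa{Q}/J(f)$, where $J(f)$ is the closed ideal generated by all $\partial_af$.

\begin{notation}
For $1\leq t<n$ put $q_t=a_tb_t$ and $p_{t+1}=b_ta_t$, so that $p_t$, $l_t$, $q_t$ are cycles at the vertex $t$. Let $\x_1,\dots,\x_m$ be the list
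\[
l_1,\ q_1,\ l_2,\ q_2,\ \dots,\ q_{n-1},\ l_n
\]
with the absent loops omitted. Let $\x_1',\dots,\x_m'$ be the same list with each $q_t$ replaced by $p_{t+1}$.
\end{notation}

\begin{definition}[{\cite[\S4]{Z1}}]\label{def:typeA}
Let $f$ be a potential on $Q_{n,I}$.
\begin{enumerate}
\item $f$ is \emph{reduced} if no $l_t^2$ occurs in it. It is \emph{reduced Type $A$} if in addition $\x_i'\x_{i+1}$ has nonzero coefficient for all $1\leq i<m$.
\item $f$ is \emph{Type $A$} if its reduced part $f_{\mathrm{red}}$, in the sense of \cite[4.6]{DWZ}, is reduced Type $A$ on $Q_{n,I'}$ for some $I'\supseteq I$.
\item $f$ is \emph{monomialised} if $f=\sum_{i=1}^{m-1}\x_i'\x_{i+1}+\sum_{i=1}^m\Phi_i(\x_i)$ with all $\Phi_i\in z^2\C\ps{z}$.
\end{enumerate}
\end{definition}

The only property of the reduced part that we need is $\Jac(f)\cong\Jac(f_{\mathrm{red}})$.

\section{Geometric Preliminaries}

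Let $\pi$ be a crepant resolution of a complete local cDV singularity $R$, with exceptional curves $C_1,\dots,C_n$ over the closed point. Van den Bergh's tilting bundle \cite{V1} pushes forward to a module $R\oplus M_1\oplus\dots\oplus M_n$, with $M_i$ corresponding to $C_i$. The \emph{contraction algebra} $\Lcon(\pi)$ is the quotient of $\End_R(M_1\oplus\dots\oplus M_n)$ by the maps that factor through a free module. In this section we write it down for $cA_n$ singularities.

\begin{notation}\label{not:g}
Let $S\cong\C\ps{x,y}$ have maximal ideal $\n$, and let $g=(g_0,\dots,g_n)$ be a tuple of elements of $\n\setminus\n^2$, with repetitions allowed. For $1\leq i\leq n$ set
\[
G_i=g_0\cdots g_{i-1},\qquad H_i=g_i\cdots g_n,\qquad R_g=S\ps{u,v}/(uv-g_0\cdots g_n).
\]
Let $I_g$ be the set of $t\in\{1,\dots,n\}$ with $(g_{t-1},g_t)=\n$.
\end{notation}

A crepant resolution of a $cA_n$ singularity, with its curves numbered along the chain, is called \emph{Type $A_{n,I}$} if $C_t$ has normal bundle $\cO(-1)\oplus\cO(-1)$ for $t\in I$, and $\cO(-2)\oplus\cO$ for $t\notin I$. The following is due to Iyama and Wemyss.

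\begin{theorem}[{\cite[\S5]{IW1}, \cite[\S5]{IW2}, \cite[2.15, \S4]{W}}]\label{thm:IW}
The ring $R_g$ is a $cA_n$ singularity, and in particular a domain. It has a crepant resolution $\pi_g$ with $M_i\cong(u,G_i)$ for $1\leq i\leq n$, and $\pi_g$ is Type $A_{n,I_g}$. Every crepant resolution of a $cA_n$ singularity is isomorphic to some $\pi_g$.
\end{theorem}

\begin{notation}\label{not:T}
For $1\leq i,j\leq n$ set
\[
T_{ij}=\{r\in S\mid rG_i\in G_jS\}=g_i\cdots g_{j-1}S,
\]
where the product is $1$ when $i\geq j$. Then $T=\bigoplus T_{ij}E_{ij}$ is a subring of $\Mat_n(S)$. Let $K$ be the ideal of $T$ generated by $g_0E_{11}$ and $g_nE_{nn}$. Its $(i,j)$ entry is
\[
K_{ij}=T_{i1}g_0T_{1j}+T_{in}g_nT_{nj}=G_jS+H_iS.
\]
Both $T$ and $K$ are $\n$-adically closed in $\Mat_n(S)$, since ideals of $S$ are closed.
\end{notation}

\begin{prop}\label{prop:con}
There is an algebra isomorphism $\Lcon(\pi_g)\cong T/K$.
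\end{prop}

\begin{proof}
Write $R=R_g$ and $M_i=(u,G_i)$. Multiplication by an element of $T_{ij}$ maps $M_i$ to $M_j$, and this defines an algebra homomorphism $T\to\Lcon(\pi_g)$. We show, entry by entry, that it is surjective with kernel $K$.

Any map $M_i\to R$ is multiplication by a fraction $r/u$, where $r\in R$ and $rG_i\in uR$. The annihilator of $G_i$ in $R/uR=(S/G_iH_i)\ps{v}$ is generated by $H_i$. Hence $\Hom_R(M_i,R)=R+R\omega$, where $\omega=H_i/u$, and we note that $\omega G_i=v$. So the maps $M_i\to M_j$ that factor through a free module form the fractional ideal
\[
N=M_j+M_j\omega=uR+G_jR+H_iR+G_j\omega R.
\]

Let $\phi=r+s\omega$, with $r,s\in R$, map $M_i$ into $M_j$. We have $R=S+uR+vR$, where $uR\subseteq N$ and $vR\subseteq R\omega$. So after changing $\phi$ by an element of $N$, we may assume that $r\in S$. Now $\phi G_i=rG_i+sv$ vanishes in $R/M_j=(S/G_j)\ps{v}$. Comparing powers of $v$ gives $r\in T_{ij}$ and $s\in M_j$. Thus $\phi\equiv r$ modulo $N$, which proves surjectivity.

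Clearly $K_{ij}\subseteq S\cap N$. Conversely, if $r\in S\cap N$ then $ru\in(u^2,G_j,H_i)R$. Hence $ru$ is a multiple of $u^2$ in $R/(v,G_j,H_i)=(S/K_{ij})\ps{u}$, and so $r\in K_{ij}$.
\end{proof}

\section{Abelianisation}

This section attaches a ring $S$ and a tuple $g$ to a potential $f$ on $Q=Q_{n,I}$.

\subsection{Leading terms}
Let $\tQ$ be obtained from $Q$ by adding a loop $p_1$ at the vertex $1$ and a loop $q_n$ at the vertex $n$, both of weight two. Thus $p_t$ and $q_t$ are now defined at every vertex. Set
\[
\tf=f+p_1\x_1+\x_m'q_n .
\]
In the trivial case $m=0$, where $Q$ is a point, set $\tf=p_1q_1$ instead. Up to rotation, the part of $\tf$ of weight four has the form
\[
\tf_4=\sum_{t=1}^n\Bigl(\alpha_t\,p_tl_t+\beta_t\,l_tq_t+\gamma_t\,p_tq_t+\tfrac12\delta_t\,l_t^2+\tfrac12\kappa_t\,q_t^2\Bigr)
\]
for scalars $\alpha_t,\dots,\kappa_t$. Here, for $t\in I$, we put $l_t=0$ and $\alpha_t=\beta_t=\delta_t=0$.

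\begin{definition}\label{def:adm}
We call $f$ \emph{admissible} if $\gamma_t\neq0$ for all $t\in I$, and $\alpha_t\beta_t\neq\gamma_t\delta_t$ for all $t\notin I$.
\end{definition}

Reduced Type $A$ potentials and monomialised potentials are admissible. Indeed, both have $\gamma_t\neq0$ for $t\in I$ and $\alpha_t\beta_t\neq0$ for $t\notin I$. Moreover, for $t\notin I$ the former have $\delta_t=0$ and the latter have $\gamma_t=0$. For the rest of this section, $f$ is admissible.

\begin{notation}\label{not:V}
At each vertex $t$, set
\[
r_t=\alpha_tp_t+\delta_tl_t+\beta_tq_t,\qquad
\mu_t=\gamma_tp_t+\beta_tl_t+\kappa_tq_t,\qquad
\nu_t=-\alpha_tl_t-\gamma_tq_t,
\]
and let $V_t$ be the linear span of $p_t,l_t,q_t$ modulo $\C r_t$.
\end{notation}

The cyclic derivatives of $\tf_4$ in the arrows of $Q$ are then
\begin{equation}\label{eq:lead}
\partial_{l_t}\tf_4=r_t,\qquad
\partial_{a_t}\tf_4=b_t\mu_t-\nu_{t+1}b_t,\qquad
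\partial_{b_t}\tf_4=\mu_ta_t-a_t\nu_{t+1}.
\end{equation}
Admissibility is used only through the following lemma.

\begin{lemma}\label{lem:V}
Each of $\{q_t,\mu_t\}$ and $\{p_t,\nu_t\}$ is a basis of $V_t$. The pair $\{p_t,q_t\}$ is a basis if and only if $t\in I$ or $\delta_t\neq0$.
\end{lemma}

\begin{proof}
For $t\in I$ this is clear, since $r_t=0$ and $\gamma_t\neq0$. For $t\notin I$, express the triples $(r_t,q_t,\mu_t)$, $(r_t,p_t,\nu_t)$ and $(r_t,p_t,q_t)$ in terms of $p_t,l_t,q_t$. Up to sign, the first two have determinant $\alpha_t\beta_t-\gamma_t\delta_t$, and the third has determinant $\delta_t$.
\end{proof}

\subsection{The surface of a potential}
Let $P$ be the commutative power series ring in the variables $X_0,\dots,X_n$ and $W_t$ for $t\notin I$. For a path $c$ in $\tQ$, let $\bar c\in P$ be the monomial obtained by substituting
\[
p_1\mapsto X_0,\qquad a_t\mapsto X_t,\qquad b_t\mapsto1,\qquad q_n\mapsto X_n,\qquad l_t\mapsto W_t.
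\]
Thus $\bar p_t=X_{t-1}$ and $\bar q_t=X_t$ for all $t$. A path from $i$ to $j$ of weight $d$ gives a monomial of degree $(d+j-i)/2$, so the bar extends to a continuous linear map $\cpa{\tQ}\to P$.

Let $F\in P$ be the image of $\tf$. For $t\notin I$ in the first equation, and $1\leq t<n$ in the other two, we have
\begin{equation}\label{eq:chain}
\overline{\partial_{l_t}\tf}=\frac{\partial F}{\partial W_t},\qquad
\overline{\partial_{a_t}\tf}=\frac{\partial F}{\partial X_t},\qquad
\overline{\partial_{b_t}\tf}=X_t\frac{\partial F}{\partial X_t}.
\end{equation}
These are checked on a single cycle, and the last holds because a cycle contains $a_t$ and $b_t$ equally often.

\begin{notation}\label{not:S}
Set
\[
S=P\Big/\Bigl(\frac{\partial F}{\partial X_1},\dots,\frac{\partial F}{\partial X_{n-1}},\ \frac{\partial F}{\partial W_t}\ (t\notin I)\Bigr).
\]
Write $\n$ for its maximal ideal, and $g_t\in S$ for the image of $X_t$, where $0\leq t\leq n$.
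\end{notation}

The next result shows that $S$ and $g=(g_0,\dots,g_n)$ are as in \ref{not:g}.

\begin{lemma}\label{lem:S}
For every vertex $t$, the ring $S$ is a power series ring in the two variables $\bar p_t,\bar\nu_t$. All of $g_0,\dots,g_n$ lie in $\n\setminus\n^2$, and if $f$ is reduced then $I_g=I$.
\end{lemma}

\begin{proof}
By \eqref{eq:lead} and \eqref{eq:chain}, the equations of $S$ have no constant terms, and their linear parts are $\bar\mu_t-\bar\nu_{t+1}$ and $\bar r_t$. So the bar induces linear maps $\theta_t\colon V_t\to\n/\n^2$, and these satisfy
\[
\theta_t(q_t)=\theta_{t+1}(p_{t+1}),\qquad \theta_t(\mu_t)=\theta_{t+1}(\nu_{t+1}).
\]
By \ref{lem:V}, all the $\theta_t$ therefore have the same image. This image contains the class of every variable of $P$. So each $\theta_t$ is surjective, and $\dim_\C\n/\n^2\leq2$.

On the other hand, $S$ has two fewer equations than variables, so $\dim S\geq2$ by Krull's height theorem. Hence $S$ is complete and regular of dimension two, and each $\theta_t$ is bijective. Since $\theta_t(p_t)$ and $\theta_t(q_t)$ are the classes of $g_{t-1}$ and $g_t$, all the assertions now follow from \ref{lem:V}.
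\end{proof}

\section{Geometric Realisation}

We prove the realisation theorem in \S\ref{sec:real}, and its converse in \S\ref{sec:conv}.

\subsection{From potentials to resolutions}\label{sec:real}
Let $f$ be admissible, let $S$ and $g$ be as in \ref{not:S}, and let $T$ and $K$ be as in \ref{not:T}. Sending each path $c$ from $i$ to $j$ to the matrix $\bar cE_{ij}$ defines a continuous algebra homomorphism
\[
\rho\colon\cpa{\tQ}\to T.
\]
It takes values in $T$ because $T$ is closed and contains the images of the vertices and arrows. Let $\tJ$ be the closed ideal generated by the $\partial_a\tf$, where $a$ runs over the arrows of $Q$. Thus we do not differentiate in $p_1$ or $q_n$.

\begin{prop}\label{prop:order}
If $n\geq2$, then $\rho$ is surjective with kernel $\tJ$.
\end{prop}

\begin{proof}
By \eqref{eq:chain} we have $\rho(\tJ)=0$. Let $c_{ij}$ be the shortest path from $i$ to $j$. Call an element of $e_i\cpa{\tQ}e_j$ \emph{standard} if it has the form
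\[
c_{ij}\sum_{k,k'\geq0}\lambda_{kk'}\,p_j^k\nu_j^{k'},\qquad\lambda_{kk'}\in\C.
\]
Its image under $\rho$ is $g_i\cdots g_{j-1}\sum\lambda_{kk'}\bar p_j^{\,k}\bar\nu_j^{\,k'}E_{ij}$. By \ref{lem:S}, $\rho$ maps these elements bijectively onto $T_{ij}E_{ij}$. So it suffices to show that every element of $e_i\cpa{\tQ}e_j$ is congruent to a standard one modulo $\tJ$.

(1) We first work modulo the homogeneous ideal $J_0\subseteq\C\tQ$ generated by the leading terms \eqref{eq:lead}. As $r_t\in J_0$, the space $V_t$ maps to $\C\tQ/J_0$, and we use the same name for its image. For $1\leq t<n$ we have
\[
q_ta_t=a_tp_{t+1},\qquad \mu_ta_t=a_t\nu_{t+1},\qquad
p_{t+1}b_t=b_tq_t,\qquad \nu_{t+1}b_t=b_t\mu_t.
\]
By \ref{lem:V}, this gives $V_ta_t=a_tV_{t+1}$ and $V_{t+1}b_t=b_tV_t$. It also gives
\begin{equation}\label{eq:commute}
\mu_tq_t=a_t\nu_{t+1}b_t=q_t\mu_t,\qquad
\nu_{t+1}p_{t+1}=b_t\mu_ta_t=p_{t+1}\nu_{t+1}.
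\end{equation}
Since $n\geq2$, every vertex is covered by one of these two identities, so the elements of each $V_t$ commute with one another. Every loop at $t$ lies in $V_t$. Hence $V_tc=cV_j$ for every path $c$ from $t$ to $j$.

Now let $c\neq c_{ij}$ be a path from $i$ to $j$. It contains a loop, or a subpath $a_tb_t$ or $b_ta_t$. So $c=c'\sigma c''$ with $\sigma$ in some $V_t$, and thus $c\in c'c''V_j$. By induction on length, $c$ is $c_{ij}$ times a polynomial in the commuting elements $p_j,\nu_j$. As $J_0$ is homogeneous, $c$ is congruent modulo $J_0$ to a standard element of the same weight.

(2) Each generator of $J_0$ differs from a generator of $\tJ$ by terms of higher weight. So, by (1), a homogeneous element of $e_i\C\tQ e_j$ of weight $d$ is congruent modulo $\tJ$ to a standard element of weight $d$, plus terms in $e_i\cpa{\tQ}e_j$ of weight greater than $d$. Given $h\in e_i\cpa{\tQ}e_j$, apply this successively in weights $d=0,1,2,\dots$. The standard elements obtained sum to a standard element $h'$, and $h-h'$ lies in $\tJ$ up to terms of arbitrarily high weight. Since $\tJ$ is closed, $h-h'\in\tJ$.
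\end{proof}

\begin{theorem}\label{thm:adm}
If $f$ is admissible and $g$ is as in \textnormal{\ref{not:S}}, then $\Jac(f)\cong T/K\cong\Lcon(\pi_g)$.
\end{theorem}

\begin{proof}
The second isomorphism is \ref{prop:con}. For the first, suppose that $n=1$, so that $T/K=S/(g_0,g_1)$. This is $\C$ if there is no loop, and $\C\ps{W_1}/(d\bar f/dW_1)$ if there is one. In both cases it is $\Jac(f)$.

Suppose that $n\geq2$. We have $\rho(p_1)=g_0E_{11}$ and $\rho(q_n)=g_nE_{nn}$. So \ref{prop:order} gives $\rho^{-1}(K)=\tJ+(p_1,q_n)$, and this ideal is closed because $K$ is. Thus $T/K$ is the quotient of $\cpa{\tQ}$ by the closed ideal generated by $p_1$, $q_n$ and the $\partial_a\tf$ for $a$ in $Q$. Setting $p_1=q_n=0$ turns $\tQ$ into $Q$ and $\partial_a\tf$ into $\partial_af$, so this quotient is $\Jac(f)$.
\end{proof}

The main result follows.

\begin{theorem}\label{thm:main}
Let $f$ be a Type $A$ potential on $Q_{n,I}$. Then $\Jac(f)\cong\Lcon(\pi)$ for a crepant resolution $\pi$ of a $cA_n$ singularity, which is Type $A_{n,I}$ when $f$ is reduced.
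\end{theorem}

\begin{proof}
Since $\Jac(f)\cong\Jac(f_{\mathrm{red}})$, it suffices to treat reduced $f$. Then $f$ is admissible, and by \ref{thm:adm} we may take $\pi=\pi_g$. This is Type $A_{n,I}$ by \ref{lem:S} and \ref{thm:IW}.
\end{proof}

\begin{example}
Let $f$ be any Type $A$ potential on $Q_{3,\{1,2,3\}}$, and write $x=X_1$, $y=X_2$. Then $F=X_0x+\bar f(x,y)+yX_3$. So $S=\C\ps{x,y}$ and $g=(-\bar f_x,\,x,\,y,\,-\bar f_y)$, and $f$ is realised on the singularity
\[
uv=xy\,\frac{\partial\bar f}{\partial x}\,\frac{\partial\bar f}{\partial y}.
\]
On normal forms, this agrees with the table of realisations in \cite[\S6.1]{Z1}.
\end{example}

\subsection{From resolutions to potentials}\label{sec:conv}
The algebra $T/K$ depends only on the ideals $(g_t)$. The freedom to rescale the $g_t$ by units is enough to produce a potential.

\begin{prop}\label{prop:conv}
Let $S$ and $g$ be as in \textnormal{\ref{not:g}}, and let $I\subseteq I_g$. There is a monomialised potential $f$ on $Q_{n,I}$ with $\Jac(f)\cong\Lcon(\pi_g)$, which is reduced if $I=I_g$.
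\end{prop}

\begin{proof}
For each $t\notin I$, insert between $g_{t-1}$ and $g_t$ an element of $\n$ whose class in $\n/\n^2$ is a multiple of neither of theirs. This gives a list $h_0,\dots,h_{m+1}$ with $(h_i,h_{i+1})=\n$ for all $i$.

Take $i=1,\dots,m$ in turn. Since $S/(h_{i+1})=\C\ps{h_i}$, there are $\Phi_i\in z^2\C\ps{z}$ and $\varepsilon\in S$ with $h_{i-1}+\Phi_i'(h_i)=-\varepsilon h_{i+1}$. The left hand side is not in $\n^2$, so $\varepsilon$ is a unit. Replace $h_{i+1}$ by $\varepsilon h_{i+1}$, which does not affect the earlier steps. At the end we have
\begin{equation}\label{eq:rec}
h_{i-1}+\Phi_i'(h_i)+h_{i+1}=0\qquad(1\leq i\leq m).
\end{equation}

Let $f=\sum\x_i'\x_{i+1}+\sum\Phi_i(\x_i)$, and rename the variables $X_0,W_1,X_1,\dots,W_n,X_n$ of $P$, with the absent $W_t$ omitted, as $Z_0,\dots,Z_{m+1}$. Then
\[
F=\sum_{i=0}^mZ_iZ_{i+1}+\sum_{i=1}^m\Phi_i(Z_i).
\]
By \eqref{eq:rec}, $Z_i\mapsto h_i$ defines a surjection from the ring attached to $f$ in \ref{not:S} onto $S$. Both are power series rings in two variables, so it is an isomorphism. It sends each $X_t$ to a unit multiple of $g_t$, and so $\Jac(f)\cong\Lcon(\pi_g)$ by \ref{thm:adm} and \ref{prop:con}.

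Finally, if $\x_i=l_t$ with $t\notin I_g$, then $h_{i-1}$ and $h_{i+1}$ are proportional modulo $\n^2$. So \eqref{eq:rec} forces $\Phi_i''(0)=0$, and $l_t^2$ does not occur in $f$.
\end{proof}

\begin{cor}\label{cor:same}
For an algebra $A$ and an integer $n\geq1$, the following are equivalent.
\begin{enumerate}
\item $A\cong\Jac(f)$ for a Type $A$ potential $f$ on some $Q_{n,I}$.
\item $A\cong\Jac(f)$ for a monomialised potential $f$ on $Q_n$.
\item $A\cong\Lcon(\pi)$ for a crepant resolution $\pi$ of a $cA_n$ singularity.
\end{enumerate}
\end{cor}

\begin{proof}
Both (1) and (2) imply (3), by \ref{thm:main} and \ref{thm:adm}. Given (3), write $\pi=\pi_g$ using \ref{thm:IW}. Then \ref{prop:conv} gives (1) on taking $I=I_g$, and (2) on taking $I=\emptyset$.
\end{proof}

\begin{cor}\label{cor:intrinsic}
For a reduced potential $f$ on $Q_{n,I}$, the following are equivalent.
\begin{enumerate}
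\item $f$ is Type $A$.
\item $\Jac(f)\cong\Lcon(\pi)$ for some crepant resolution $\pi$ of Type $A_{n,I}$.
\item All the algebras $e_t\Jac(f)e_t$ are commutative.
\end{enumerate}
\end{cor}

\begin{proof}
(1)$\Rightarrow$(2) is \ref{thm:main}.

(2)$\Rightarrow$(3) By \ref{thm:IW} and \ref{prop:con}, $\Jac(f)\cong T/K$ for some $g$. The diagonal entries $S/K_{ii}$ are commutative local rings. By Krull--Schmidt, the primitive idempotent $e_t$ corresponds to a conjugate of some $E_{ii}$, so $e_t\Jac(f)e_t\cong S/K_{ii}$.

(3)$\Rightarrow$(1) Suppose that $c=\x_i'\x_{i+1}$ does not occur in $f$, and put $c'=\x_{i+1}\x_i'$. Here $c$ is $p_tl_t$ or $l_tq_t$, or else $c=p_tq_t$ with $t\in I$. A path can occur in a cyclic derivative of $f$ only if one further arrow closes it up to a term of $f$. In each of the three cases, the only cycles of weight at least four obtained by closing up a proper subpath of $c$ or $c'$ are $l_t^2$ and the rotations of $c$. Neither occurs in $f$, so no such subpath occurs in any $\partial_af$.

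The paths $c$ and $c'$ themselves can be closed up only by $l_t$. In that case both give $\sigma l_t^2$, where $\sigma\in\{p_t,q_t\}$ is the other factor of $c$, and $\partial_{l_t}(\sigma l_t^2)=c+c'$. It follows that $c$ and $c'$ have equal coefficients in every element of $J(f)$. Hence $c-c'\notin J(f)$, and $e_t\Jac(f)e_t$ is not commutative.
\end{proof}

\end{document}
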